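\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Characteristic sequences of affine arrangements]{The characteristic sequences of affine crystallographic arrangements of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible sets of directions of an affine crystallographic arrangement of rank three with finitely many parallel classes. There are exactly nine. Neither periodicity nor a special vertex is assumed. The list differs in one entry from the list conjectured by Cuntz and M\"uhlherr.
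\end{abstract}

\maketitle

\section{Introduction}

An affine crystallographic arrangement of rank three can be pictured as a locally finite set of lines which cuts the plane into triangles. Each line carries an equation, called a root, and the three roots of any one triangle form a basis of the lattice spanned by all roots. These arrangements are the geometric form of affine Weyl groupoids \cite{CMW}. There are uncountably many, most of them not periodic: to the lines $x,y,x+y\in\ZZ$ one may add any set of lines $x-y=m$ with $m\in\ZZ$.

Translating all lines to one point gives the \emph{arrangement of directions}. A finite crystallographic arrangement of rank two corresponds to a triangulated polygon, hence to the $\eta$-sequence (or quiddity cycle) that counts the triangles at each vertex \cite{CC,CH11}. When the directions form such an arrangement, this sequence is the \emph{characteristic sequence}. We prove the following.

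\begin{theor}\label{main}
Let $\Ac$ be an affine crystallographic arrangement of rank three with $n$ parallel classes of lines, $3\le n<\infty$. Then its directions form a crystallographic arrangement of rank two. Up to rotation and reflection, the characteristic sequence is one of
\begin{gather*}
(1,1,1),\quad(1,2,1,2),\quad(1,2,2,1,3),\quad(1,2,2,2,1,4),\quad(1,3,1,3,1,3),\\
(1,3,1,4,1,3,1,4),\quad(1,2,3,1,3,2,1,5),\quad(1,2,2,2,2,2,1,6),\\
(1,3,1,5,1,3,1,5,1,3,1,5).
\end{gather*}
In particular $n\le12$. Each of the nine sequences occurs.
\end{theor}

Cuntz \cite{C14} classified the dense triangulations of polygons. He deduced which arrangements of the form $\hat R+\ZZ\alpha_0$, with $\hat R$ a root system of rank two, are simplicial: there are four, and three of them are crystallographic. Recently he proved that $n\le 12$ whenever $v_1,\dots,v_n\in\ZZ^2$ are primitive and the lines $v_i\in\ZZ$ triangulate the plane \cite{C26}. These two results do not assume the crystallographic condition in rank three, but they prescribe the position of every line.

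For arbitrary positions, Cuntz and M\"uhlherr conjectured at the end of \cite{C14} that the characteristic sequence is always that of an arithmetic root system of rank two \cite{H}. Theorem \ref{main} settles this question. Their list has to be changed in one place: $(1,2,3,2,1,4,1,4)$ never occurs, whereas $(1,2,2,2,2,2,1,6)$, which is not on their list, does. The arrangement realizing the latter is not new. It is a restriction of the affine arrangement of type $E_8$, and such restrictions were studied by Iyama and Wemyss \cite{IW}, see also \cite{DF}. The substance of the theorem is that there are no further sequences. We do not classify the arrangements themselves, and, as in the conjecture, we assume that $n$ is finite.

The proof builds on three earlier ideas. Lemma \ref{polygon}(1) is the density condition of \cite{C14}, stated at an arbitrary vertex. Lemma \ref{polygon}(2) is a variant of the root string arguments in \cite{CH12}. Looking at the vertices behind a double point is the key step in \cite{C26}.

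Section \ref{sec2} describes the arrangement near a vertex. Section \ref{sec3} excludes all sequences outside the list. Section \ref{sec4} gives the examples and returns to the conjecture.

\section{Affine triangulations}\label{sec2}

\subsection{Farey polygons}
We regard $(a,b)\in M:=\ZZ^2$ as the linear form $ax+by$, so $x=(1,0)$ and $y=(0,1)$. A \emph{Farey polygon} in a lattice of rank two is a finite set of primitive vectors, closed under negation, in which any two cyclically adjacent vectors form a basis. Its vertices are the pairs $\pm\alpha$, and we usually omit the sign. Joining two vertices whenever they form a basis triangulates it. Farey polygons are the root systems of the finite crystallographic arrangements of rank two \cite{CH11}. We use the following standard facts.
\begin{enumerate}
\item[(F1)] With two independent vectors, a Farey polygon contains all indecomposable lattice vectors of the cone they span. So if it contains a basis $\alpha,\beta$ and a third vertex, it contains $\alpha+\beta$ or $\alpha-\beta$.
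\item[(F2)] For a vertex $\alpha$, the elements $\beta$ with $\det(\alpha,\beta)=1$ form a \emph{string} $\beta_0,\beta_0+\alpha,\dots,\beta_0+c\alpha$. Here $c$ is the number of triangles at $\alpha$. If $c=1$, then $\alpha$ is an \emph{ear}.
\item[(F3)] If a Farey polygon in $M$ contains $x$ and $(a,b)$ with $b\ge2$, then it contains the two Farey parents of $a/b$, and they are not ears.
\end{enumerate}

\subsection{The polygon of a vertex}
Let $(\Ac,T,R)$ be as in Theorem \ref{main}, with Tits cone $T=\{\delta>0\}$; see \cite[\S3.1]{C14} for the axioms. We view $\Ac$ as a set of lines in the plane $\delta=1$.

\begin{lemma}
All chambers are bounded. In suitable coordinates, the root lattice consists of the functions $ax+by-m$ with $a,b,m\in\ZZ$.
\end{lemma}
\begin{proof}
The line at infinity is not a wall, so an unbounded chamber is a half-strip, say vertical and open at the top. All non-vertical lines pass below it. Far to the right there are therefore a highest and a second highest non-vertical line. If vertical lines occur arbitrarily far to the right, they cut out a quadrilateral chamber between these two. If not, the chamber above the highest one has the line at infinity as a wall. Both are impossible.

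Since the chambers are bounded, two parallel classes contain at least two lines each. The corresponding roots span two rational planes which meet in $\RR\delta$. So we may scale $\delta$ to be primitive in the root lattice and complete it to a basis $x,y,\delta$.
\end{proof}

\begin{defin}
A line $ax+by=m$ with $\gcd(a,b,m)=1$ has \emph{type} $\gamma=\pm(a,b)$. If it lies in $\Ac$, we call it a \emph{$\gamma$-line} and say that $\gamma$ \emph{occurs}. The type $\gamma$ is \emph{full} if all lines of this type lie in $\Ac$. It \emph{contains a $d$-progression} if the constants $m$ of the $\gamma$-lines include a whole residue class modulo $d$.
\end{defin}

Types need not be primitive: the line $x=\frac12$ has type $(2,0)$.

\begin{remar}\label{prog}
Let $\ell$ be a line of primitive type $\beta$, and let $d=|\det(\beta,\gamma)|\ne0$. If a nonempty set of $\gamma$-lines is stable under the lattice translations along $\ell$, then $\gamma$ contains a $d$-progression. Suppose the set is also stable under the reflections in the lattice points of $\ell$. Then $\gamma$ is full if $d=1$, and also if $\gamma$ is imprimitive and $d\le4$.
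\end{remar}

Write $q(u)$ for the denominator of a rational point $u$. The vectors $q(u)(u,1)$, for the three vertices $u$ of a chamber, are dual to its three roots and so form a basis of $\ZZ^3$. This has the following consequences.
\begin{itemize}
\item The linear parts of the roots vanishing at a vertex $u$ form a Farey polygon $\Sigma_u$ in the lattice $\{\gamma\in M\mid\gamma(u)\in\ZZ\}$, which has index $q(u)$.
\item Every point of $\ZZ^2$ is a vertex. So is every point of least denominator on a line of $\Ac$.
\item Adjacent vertices on a line are Farey neighbours. Hence the Farey parents of a vertex on the line are vertices.
\end{itemize}
A \emph{double point} is a vertex on exactly two lines. Two adjacent vertices are never both double points, since the two triangles on their common edge would then have the same apex.

For a vertex $u$ with $q=q(u)$ put
\[
C_u=\{\gamma\in M\mid \gamma(u)+\tfrac1q\in\ZZ\},\qquad X_u=\{\gamma\in C_u\mid \gamma-\gamma(u)-\tfrac1q\in R\}.
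\]
Let $P_u$ be the convex hull of $X_u$, with its boundary oriented counterclockwise.

\begin{lemma}\label{polygon}
\begin{enumerate}
\item The origin is an interior point of $P_u$. Every edge of $P_u$ has the direction of an element of $\Sigma_u$. Of two adjacent elements of $\Sigma_u$, at least one is the direction of an edge.
\item If $\gamma,\gamma'\in X_u$ are linearly independent, then all points of $C_u$ between them lie in $X_u$. In particular, $X_u$ contains all points of $C_u$ on the boundary of $P_u$.
\item If $\Sigma_u=\{\pm\beta,\pm\phi\}$, then $X_u$ contains every nonzero $s\beta+t\phi\in C_u$ with $|s|,|t|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In each chamber at $u$, the root opposite to $u$ has the value $1/q$ at $u$. So the union of these chambers is $u+\{p\mid\gamma(p)\le1/q\text{ for all }\gamma\in X_u\}$, which is polar to $P_u$ up to translation and scaling. The edges of $P_u$ correspond to the corners of this polygon. The corners are the vertices adjacent to $u$ which are not double points.

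(2) The two roots vanish at a common vertex. Evaluation at $q\,(u,1)$ takes integer values of one sign on the nonzero lattice vectors of their cone, and is $\pm1$ on the segment between them. So the lattice vectors on this segment are indecomposable, and (F1) applies.

(3) By (1), $P_u$ is a parallelogram around the origin with sides parallel to $\beta$ and $\phi$. Its corners lie in $C_u$, a coset of $\ZZ\beta+\ZZ\phi$, so it contains the given point. One of the two chords through this point parallel to $\beta$ and $\phi$ misses the origin. Apply (2).
\end{proof}

\subsection{Full and imprimitive types}
Let $D$ be the set of primitive types that occur, and let $F\subseteq D$ be the set of full ones.

\begin{lemma}\label{DF}
$D$ and $F$ are Farey polygons, $D$ has at least three vertices, and every element of $D\setminus F$ is an ear of $D$.
\end{lemma}
\begin{proof}
Lemma \ref{polygon}(3), applied at a lattice point, shows that $D$ has at least three directions. Insert the indecomposable vectors between adjacent elements of $D$ to get a Farey polygon $\hat D$. The inserted vectors are not ears, so $\hat D$ has an ear $\beta=\beta'+\beta''$ in $D$, where $\beta',\beta''$ are its neighbours.

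Let $v$ be a lattice point on a $\beta$-line. Then $\Sigma_v\subseteq\hat D$ contains $\beta'$ or $\beta''$, say $\beta'$. Since $\beta+\beta'\notin\hat D$, Lemma \ref{polygon}(3) shows that $v$ is not a double point. So $\beta''\in\Sigma_v$ by (F1). By Remark \ref{prog}, $\beta'$ and $\beta''$ are full.

Let $\gamma\in D$ be any other vertex. At every lattice point $v$ of a $\gamma$-line, $\Sigma_v$ contains $\beta',\beta'',\gamma$, hence the whole path of Farey triangles from the edge $\beta'\beta''$ to $\gamma$. So the other two vertices of the last triangle are full, and by induction so are all earlier ones. The claims follow.
\end{proof}

For $\alpha\in D$ let $c(\alpha)$ be the number of triangles at $\alpha$ in $D$. For $\alpha\in F$ let $c^\circ(\alpha)$ be the number in $F$. If $c(\alpha)\ge2$, then $\alpha$ is full and only the two ends of its string can fail to be full, so $c^\circ(\alpha)\ge c(\alpha)-2$. We abbreviate
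\[
[a]=(a,1),\qquad \la a\ra=(a,2).
\]
Statements about $x$ apply to any primitive vector after a change of coordinates.

\begin{lemma}\label{mult}
Let $kx=m$ be a line of $\Ac$ with $k\ge2$ and $\gcd(k,m)=1$. Let $t$ be the largest integer less than $k$ with $tm\equiv\pm1\pmod k$. Then $x\in D$ and $c(x)\ge k+t-1$. If equality holds, both ends of the string of $x$ are full.
\end{lemma}
\begin{proof}
Each point $u=(m/k,j/k)$ is a vertex. The types $[a]$ through it have $am+j\equiv0\pmod k$. Either two lines $[a]$, $[a+k]$ pass through $u$, or $u$ is a double point on a line $[a]$. In the second case, Lemma \ref{polygon}(3) shows that $X_u$ contains $[a+t]$ and $[a-t]$, up to sign. In both cases $x\in D$ by (F1).

Shear so that the string of $x$ is $[0],\dots,[c]$. The class $a\equiv t-1$ gives $c\ge k+t-1$. If equality holds, the second case is impossible for the class $a\equiv0$, so $[0]$ is full. By symmetry, so is $[c]$.
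\end{proof}

Thus $D$ is the set of all directions of $\Ac$. A type $k\alpha$ with $k=2,3,4$ requires $c(\alpha)\ge2,4,6$, respectively, and $k\ge5$ requires $c(\alpha)\ge7$.

\subsection{Crossings}
\begin{defin}
A \emph{test triple} $(\beta,\phi,\gamma)$ consists of vectors in $M$ such that $\beta$ is primitive, $N:=|\det(\beta,\phi)|\ge2$, $|\det(\gamma,\phi)|\le N$, and $|\det(\gamma,\beta)|$ is less than $N$ and prime to $N$. A \emph{test point} is a point $u$ with $\beta(u),\phi(u)\in\ZZ$ and $\gamma(u)\in\pm\frac1N+\ZZ$.
\end{defin}

The test points on a $\beta$-line form a nonempty set with both symmetries of Remark \ref{prog}. If $N$ is prime and $\phi$ is primitive, then $\beta$ and $\phi$ may be exchanged.

\begin{lemma}\label{test}
Let $(\beta,\phi,\gamma)$ be a test triple in which $\beta$ and $\phi$ occur.
\begin{enumerate}
\item If a $\beta$-line meets a $\phi$-line at a test point $u$, then a line of $\Ac$ of type $\beta+\phi$ or $\beta-\phi$ passes through $u$, or $X_u$ contains $\gamma$ or $-\gamma$.
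\item If $\phi$ is full, there is such a meeting at every test point of every $\beta$-line. If $\phi$ contains a $d$-progression with $d$ prime to $N$, there is one on every $\beta$-line.
\item Let $N$ be an odd prime and $\phi$ primitive. Let $\ell,\ell'$ be lines of types $\beta,\phi$, and let $\tau\in\ZZ^2$ with $N\nmid\beta(\tau)$. If for each $j\in\ZZ$ one of $\ell+j\tau$, $\ell'+j\tau$ lies in $\Ac$, then there is such a meeting.
\end{enumerate}
\end{lemma}
\begin{proof}
A test point has denominator $N$, so $\beta,\phi$ form a basis of the lattice of $\Sigma_u$. Now (1) follows from (F1) and Lemma \ref{polygon}(3), and (2) is clear.

In (3), whether $\ell+j\tau$ and $\ell'+j'\tau$ meet at a test point depends only on $j-j'$ modulo $N$. They do so for two residues, hence for some $r\not\equiv0$. Suppose there is no meeting. If $\ell'+j'\tau\in\Ac$, then $\ell'+j\tau\in\Ac$ for all $j\equiv j'+r$. Iterating, either all $\ell'+j\tau$ lie in $\Ac$, or none does and all $\ell+j\tau$ do. Both contradict (2).
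\end{proof}

To \emph{test} $(\beta,\phi,\gamma)$ means to apply this lemma, together with Remark \ref{prog}.

\section{Characteristic sequences}\label{sec3}

\subsection{Subpolygons of the dodecagon}
Let $G$ be the Farey polygon with vertices $x,y,(1,1),(2,1),(1,2),(-1,1)$. The dodecagon $\hat G$ is obtained by adding the ears
\[
E_1,\dots,E_6=(3,1),\ (3,2),\ (2,3),\ (1,3),\ (-1,2),\ (-2,1),
\]
with indices taken modulo $6$.

\begin{propo}\label{dodec}
Assume $G\subseteq F$ and $D\subseteq\hat G$. Then $D$ contains none of the $E_i$, exactly two with adjacent indices, or all six. In particular its sequence is listed in Theorem \ref{main}.
\end{propo}
\begin{proof}
The symmetries of $G$ permute the $\pm E_i$ transitively and preserve adjacency. Consider the test triple $(E_1,E_3,(4,3))$, with $N=7$. Neither $(4,3)$ nor $E_1+E_3$ occurs, and $E_3-E_1=E_5$. Therefore:
\begin{equation}\label{star}
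\text{if lines of types $E_{i-1}$, $E_{i+1}$ meet at a test point, then $E_{i+3}$ occurs.}
\end{equation}
Next test $(E_1,(1,2),E_2)$ along an $E_1$-line. Here $E_1+(1,2)$ does not occur and $E_1-(1,2)=-E_6$. We obtain lines $\ell,\ell'$ of types $E_6,E_2$ that satisfy the condition of Lemma \ref{test}(3) with $\tau=(1,-3)$. So if $E_i$ occurs, there are two possibilities. Either exactly one of $E_{i\pm1}$ occurs, and it contains a $3$- or $5$-progression. Or both occur, and by \eqref{star} so does $E_{i+3}$.

Thus no index is isolated, and three consecutive indices force five and then all six. The only other set to exclude is $\{i,i+1,i+3,i+4\}$. There $E_{i+1}$ contains a $3$- or $5$-progression, so \eqref{star} gives $E_{i+5}$.
\end{proof}

\subsection{Vertices on vertical lines}
The \emph{width} $W(\alpha)$ of $\alpha\in D$ is the maximum of $|\det(\alpha,\gamma)|$ over all types $\gamma$ that occur. We fix $x\in D$ with $c=c(x)\ge2$ and write $W=W(x)$. The \emph{height} of $(a,b)$ is $|b|$. We freely use shears $(a,b)\mapsto(a+kb,b)$, the mirror $(a,b)\mapsto(-a,b)$, and reflections of the plane in lattice points.

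All lines $x=i$ with $i\in\ZZ$ lie in $\Ac$. For a vertex $p$ of denominator $d$ on one of them, put
\[
I(p)=\{a\mid(a,d)\in\Sigma_p\}=[\lambda_p,\rho_p],\qquad c_p=\rho_p-\lambda_p .
\]
This is an interval of integers by (F2). At a lattice point $v$ we have $c_v\ge c^\circ(x)$. The \emph{rows} of $X_p$ are its nonempty intersections with the lines $b=\text{const}$. From top to bottom, they are:
\begin{itemize}
\item the $I(p')$ for the Farey neighbours $p'$ above $p$ that are vertices, by decreasing denominator;
\item possibly a row $b=0$, if $d=1$;
\item the $-I(p')$ for those below $p$, by increasing denominator.
\end{itemize}
A \emph{left step} is the left end of a row minus the left end of the next lower row. \emph{Right steps} are defined likewise.

\begin{lemma}\label{steps}
Let $d\ge2$ and $2d>W$. The left steps of $X_p$ lie in $I(p)$. From top to bottom they decrease weakly, by at most $2$ at a time. The first is at least $\rho_p-1$ and the last is at most $\lambda_p+1$. The same holds for the right steps, read from bottom to top.
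\end{lemma}
\begin{proof}
$\Sigma_p$ consists of $\pm x$ and the $\pm(a,d)$ with $a\in I(p)$. So the steps are the directions of the edges of $P_p$, and this is Lemma \ref{polygon}(1).
\end{proof}

Call such a $p$ a \emph{leaf} if its adjacent vertices on the vertical line are its Farey parents $p',p''$. Then $X_p$ has two rows, and
\begin{equation}\label{leaf}
e\in I(p)\subseteq[e-1,e+1]\quad\text{for}\quad e=\lambda_{p'}+\rho_{p''}\ \text{ and }\ e=\rho_{p'}+\lambda_{p''}.
\end{equation}
In particular $c_p\le2$ and $|c_{p'}-c_{p''}|\le1$.

A \emph{midpoint} is a point $(i,j+\frac12)$ with $i,j\in\ZZ$. A full type $\la a\ra$ passes through all midpoints, and lines of types $\la a\ra$ and $\la a\pm1\ra$ always meet at a midpoint. So $\la a\pm1\ra$ is full as soon as it passes through all midpoints of one $\la a\ra$-line. As $I(u)$ is an interval, we conclude:
\begin{equation}\label{between}
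\text{if $\la a\ra$ occurs and $\la a'\ra$ is full, all types strictly between them are full.}
\end{equation}

\subsection{Width at most two}

\begin{propo}\label{two}
If $W(x)\le2$ for some $x\in D$, then the sequence of $D$ is listed in Theorem \ref{main}, and $c(x)\le6$.
\end{propo}
\begin{proof}
Let $[0],\dots,[c]$ be the string of $x$. Every other vertex of $D$ besides $x$ is some $\la a\ra$ with $a$ odd and $0<a<2c$. For $c\le2$ all possibilities are listed, so let $c\ge3$. We use the symmetry $(a,b)\mapsto(cb-a,b)$.

A midpoint that is a vertex is a leaf, and both values of $e$ in \eqref{leaf} lie in $[c-1,c+1]$. So $\la a\ra$ can occur only for $|a-c|\le2$. If $\la c+2\ra$ occurs, then $e=c+1$ at all its midpoints. In that case $\la c+1\ra$ is full, and so $\la c-2\ra$ does not occur.

\smallskip
\emph{Case $c\ge6$.} Let $a$ be the least integer greater than $(c+1)/2$ and prime to $c+1$. Then $a\le c-2$. Consider the test triple $([0],\la c+1\ra,\la a\ra)$. Neither $[c+1]$ nor $(c+1,3)$ occurs, so a meeting at a test point forces $\la a\ra$ to occur. Hence $\la c+2\ra$ does not occur. By symmetry neither does $\la c-2\ra$, so there is no such meeting. In particular $\la c+1\ra$ contains no $(c-1)$-progression, because this would cover all residues modulo $c+1$ (all odd ones if $c$ is odd).

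Now test $([c],[1],(c-2,0))$, whose test points have $x\equiv\pm1/(c-1)$. At one of them the line of type $\la c+1\ra$ is missing. So $\Ac$ contains a line $kx=m$ with $k\in\{c-2,c-1\}$ and $m\equiv\pm1\pmod k$. Lemma \ref{mult} gives $c\ge2k-2$. Hence $c=6$, $k=4$, and $[0]$, $[6]$ are full. A $\la7\ra$-line would now meet a $[0]$-line at a test point of the first triple. So $\la7\ra$ does not occur, and by symmetry neither does $\la5\ra$. The sequence is $(1,2,2,2,2,2,1,6)$.

\smallskip
\emph{Case $c=5$.} Suppose $\la7\ra$ occurs, so that $\la6\ra$ is full. If $\la4\ra$ did not occur, testing $([0],[4],(3,0))$ would show that $(3,0)$ is full. Testing $(\la7\ra,(3,0),[6])$ would then produce $\la4\ra$, $\la10\ra$ or $[6]$, which is impossible. So $\la4\ra$ occurs, and $\la5\ra$ is full by \eqref{between}. After a shear, Proposition \ref{dodec} applies with $E_6,E_1,E_2\in D$. It gives $E_3\in D$, contrary to $W\le2$. Thus $\la7\ra$ does not occur, and by symmetry neither does $\la3\ra$.

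It remains to show that $\la5\ra$ occurs. If $(3,0)$ does not occur, testing $([0],[4],(3,0))$ produces $\la4\ra$, and by symmetry $\la6\ra$. Lines of these two types meet at a midpoint, which then lies on a $\la5\ra$-line. If there is a line $3x=m$, then by the proof of Lemma \ref{mult} each point $u=(m/3,j)$ lies on a $[0]$-line or has $\pm[5]\in X_u$. So Lemma \ref{test}(3) applies to $([0],[5],(4,0))$ with $\tau=(0,1)$. As $(4,0)$ and $(5,0)$ do not occur, $\la5\ra$ does. The sequence is $(1,2,3,1,3,2,1,5)$.

\smallskip
\emph{Case $c=4$.} The sequence is listed if both or neither of $\la3\ra,\la5\ra$ occur. Suppose that only $\la5\ra$ does. Then there is no meeting at a test point of $([0],\la5\ra,\la3\ra)$. So $[0]$ is not full, and $(3,0)$ does not occur by Lemma \ref{mult}. We make three tests in turn:
\begin{itemize}
\item $([0],[3],(2,0))$ shows that $(2,0)$ is full;
\item $(\la5\ra,(2,0),[4])$ shows that $[4]$ contains a $3$-progression;
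\item $([0],[4],(3,0))$ shows that $\la4\ra$ occurs.
\end{itemize}
Let $u_j=u_0+j(1,-2)$ be the midpoints on a $\la4\ra$-line. For $j$ in some class modulo $3$, the lattice point above $u_j$ lies on a $[4]$-line. By \eqref{leaf}, either the lattice point below $u_j$ then lies on a $[0]$-line, or $u_j$ lies on a $\la5\ra$-line. Lemma \ref{test}(3) with $\tau=(3,-6)$ yields the excluded meeting.

\smallskip
\emph{Case $c=3$.} The sequence is listed unless $\la1\ra$ or $\la5\ra$ occurs, say $\la5\ra$. Then $\la4\ra$ is full and $\la1\ra$ does not occur. At a midpoint next to a lattice point of a $[0]$-line we have $e\le3$ in \eqref{leaf}, so $\la3\ra$ occurs. Now $c([2])=4$ and $W([2])=2$, and $[0]$ is the only vertex of $D$ with determinant $\pm2$ against $[2]$. This was excluded in the case $c=4$.
\end{proof}

\subsection{Bounding the width}

\begin{lemma}\label{five}
If $c^\circ(x)\ge5$, then $W(x)\le3$.
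\end{lemma}
\begin{proof}
Let $H$ be the largest height of an element of some $X_v$ with $v\in\ZZ^2$. A line that contributes to no such $X_v$ has the form $k\gamma=m$ with $\gamma=(a,b)$ primitive and $m\not\equiv\pm1\pmod k$, so $k\ge5$. Lemma \ref{mult} gives $c(\gamma)\ge(3k-1)/2\ge7k/5$. The string of $\gamma$ has heights at most $H$, so $c(\gamma)|b|\le2H$. Hence such a line has height at most $10H/7$. In particular $W=H$ if $H\le3$.

Suppose $H\ge4$, so that $W<2H-2$. We may assume that the top row of $X_v$ is at $b=H$ for $v=(0,0)$. The points $z,u,u'$ on $x=0$ with $y=\frac1H,\frac1{H-1},\frac1{H-2}$ are vertices, and $z$ is a leaf with parents $v,u$. The two lowest rows of $X_u$ are $-I(v)$ and $-I(z)$. By \eqref{leaf}, the lowest left and right steps of $X_u$ satisfy
\begin{equation}\label{last}
\rho_z-\rho_v\le\rho_u+1-c_v,\qquad\lambda_z-\lambda_v\ge\lambda_u-1+c_v .
\end{equation}
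The next row up is $I(u')$. There is one more row only if $z'=(0,\frac2{2H-3})$ is a vertex. If it is not, Lemma \ref{steps} and \eqref{last} give $c_v\le4$, a contradiction.

So $z'$ is a vertex, and it is a leaf. From $2H-3\le10H/7$ we get $2H-3\in\{5,7\}$. The non-vertical lines through $z'$ have height $2H-3>H$, so their types are divisible by this prime. Hence $c_{z'}=0$. By \eqref{leaf}, $c_u=c_{u'}$, and the top left and right steps of $X_u$ are $\rho_u$ and $\lambda_u$. There are three steps on each side, so Lemma \ref{steps} and \eqref{last} force $c_v=5$, with middle steps
\[
\lambda_{u'}+\rho_v=\rho_u-2,\qquad\rho_{u'}+\lambda_v=\lambda_u+2 .
\]
Subtracting gives $c_v=2c_u-4$, which is even. This is a contradiction.
\end{proof}

In the next lemma and its applications, $v$ and $v'$ are the ends of a vertical unit segment between lattice points, $u$ is its midpoint, and $z,z'$ are the points at distance $\frac13$ from $v,v'$. The segment is \emph{deep} if $z$ or $z'$ is a vertex. For $W\le3$, these are then leaves. If the segment is not deep and $u$ is a vertex, then $u$ is a leaf.

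\begin{lemma}\label{deep}
Let $c^\circ(x)\ge4$ and $W(x)\le3$.
\begin{enumerate}
\item On a deep segment, both $z$ and $z'$ are vertices. Moreover $c_v-1\le c_u\le6$, and $I(u)$ contains $\lambda_v+\rho_{v'}$ and $\rho_v+\lambda_{v'}$.
\item If $3[a]$ occurs, then $\la2a-1\ra$ and $\la2a+1\ra$ are full. If $W=3$, then some $\la a\ra$ with $a$ odd is full.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $z$ be a vertex, so $c_u\ge c_v-1$ by \eqref{leaf}. If $z'$ is not a vertex, Lemma \ref{steps} at $u$ gives $\lambda_{v'}+\rho_v\ge\rho_u-1$ and $\rho_{v'}+\lambda_v\le\lambda_u+1$. Then $c_{v'}\le c_v-c_u+2\le3$, a contradiction. So $X_u$ has four rows, and the rest follows from Lemma \ref{steps}.

(2) Let $a=0$ and consider a segment with $0\in I(z)$. If $\lambda_v\le-2$, then $\rho_u\ge1$ by \eqref{leaf}. Otherwise $\rho_{v'}\ge\lambda_v+4$ and $\rho_u\ge\lambda_v+\rho_{v'}\ge2$. By symmetry $\lambda_u\le-1$. This holds all along a horizontal line, so $\la\pm1\ra$ are full. A primitive type of height $3$ has a parent of height $2$, which is full by (F3) and Lemma \ref{DF}.
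\end{proof}

\begin{propo}\label{six}
We have $c(\alpha)\le6$ for all $\alpha\in D$.
\end{propo}
\begin{proof}
Suppose $c=c(x)\ge7$, with string $[0],\dots,[c]$. Then $W=3$ by Lemma \ref{five} and Proposition \ref{two}. By Lemma \ref{deep} and \eqref{between}, the $a$ with $\la a\ra$ full form a nonempty interval $[f,g]$, and $[f,g]\subseteq I(u)\subseteq[f-1,g+1]$ at every midpoint. On a deep segment $c_u\ge4$, so $g-f\ge2$.

Suppose $g-f=2$. Then deep segments have $c_v=c_{v'}=5$. So $c=7$, the type $[0]$ is not full, and no segment with an end on a $[0]$- or $[7]$-line is deep. On such a segment \eqref{leaf} gives $\lambda_v+\rho_{v'}=\rho_v+\lambda_{v'}=g-1$. A $[0]$-line shows $g-1\le7$, and a $[7]$-line shows $g-1\ge7$. Hence the vertical neighbours of the lattice points on a $[0]$-line lie on $[7]$-lines, and conversely. So with $y=j$, all lines $y\equiv j\pm2\pmod7$ lie in $\Ac$. Then $[0]$ is full, a contradiction.

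So $g-f\ge3$ and all segments are deep. By symmetry assume $g\ge c+2$. Lemma \ref{deep}(1) gives $f\le c+2$, so $\la c+2\ra$ is full. Let $y=0$ be a $[0]$-line and test $([0],\la c+2\ra,[c+1])$ at $(\frac1{c+2},0)$. We find that $(c+2)x+3y=1$ lies in $\Ac$. It passes through $z=(0,\frac13)$, where \eqref{leaf} gives $\rho_v+\lambda_u\le c+3$. Hence $\lambda_u\le4$ and $f\le5\le c-2$.

The symmetric argument therefore applies too. It gives $g\ge2c-5$ and a line $(2c-2)x+3y=3j+1$ with $j\in\ZZ$. From $c_u\le6$ we get $2c-5\le10$, so $c=7$. The lines $9x+3y=1$ and $12x+3y=3j+1$ meet at the leaf $(j,\frac13-3j)$. Its interval contains $9$ and $12$, contrary to \eqref{leaf}.
\end{proof}

\begin{propo}\label{four}
If $c^\circ(x)\ge4$, then $W(x)\le3$.
\end{propo}
\begin{proof}
Suppose not, and use the notation of the proof of Lemma \ref{five}. By Proposition \ref{six} no type is divisible by any $k\ge5$. So $W=H\ge4$ and $z'$ is not a vertex. Thus $c_v=4$, and all inequalities used to obtain $c_v\le4$ are equalities. Shear so that $I(v)=[-2,2]$; the types $[-2],\dots,[2]$ are full. With $t=\lambda_u$, the rows of $X_v$ at heights $H$, $H-1$, $H-2$ are
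\[
[t+1,\rho_u-1],\qquad[t,\rho_u],\qquad[\rho_u-3,t+3],
\]
and $\rho_u-t\in\{3,4\}$. Using the mirror, assume $t+\rho_u\ge0$.

If $t<0$, then $(1,H)$ and $(-1,H-1)$ occur, so $c(y)\ge7$. Let $t=0$, so that $(1,H)$ occurs. By Lemma \ref{polygon}(2), $X_v$ contains $(-2,0)$. It then contains the point $(-1,\lfloor H/2\rfloor)$ halfway between $(0,H-1)$ and either $(-2,0)$ or $(-2,1)$. For $H=4$ this contradicts the row at height $2$. For $H\ge5$ it gives $c(y)\ge7$. By Proposition \ref{six} we conclude that $t\ge1$.

Now $W(y)\ge4$, so $(1,4)$ is not full by Lemma \ref{five}. Neither is $(2,5)$, because $(1,4)$ lies between $(2,5)$ and $(-2,1)$. By (F3), the only possible slopes $a/b\in(0,\frac12)$ in $D$ are therefore $\frac14,\frac13,\frac25$. We shall find four.

Put $p=(t,H-1)$ and follow the boundary of $P_v$ down from the left end $p+(1,1)$ of its top row. In the applications of Lemma \ref{polygon}(2) below, the segments miss the origin because $(-2,1)\in P_v$. The first edge is not $-(2,1)$, so it is $-(2j+1,j+1)$ for some $j\ge0$. Then $p-j(2,1)\in X_v$, and the row at height $H-2$ forces $j=0$. That row also shows that $p$ is a corner. Let $-\varepsilon$ be the primitive direction of the next edge, of slope $\sigma$. Then
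\[
\frac{t+2}{H-2}\le\sigma<1 ,
\]
so $H\ge6$. Hence $u'$ is adjacent to $u''=(0,\frac1{H-3})$. Lemma \ref{steps} at $u'$ gives $\lambda_{u''}+2\ge\rho_{u'}-1=t+2$. Thus $p-(1,2)\notin X_v$, while $p+(1,0)\in X_v$. By Lemma \ref{polygon}(2),
\[
p+(1,0)-i(1,1)\notin X_v\quad\text{for all } i\ge2 .
\]
Let $\varepsilon'=(j-1,j)$ be the element of $\Sigma_v$ following $(1,1)$. If $\varepsilon=\varepsilon'$, then $p-\varepsilon'\in X_v$, so $j\le1$ and $\sigma=0$. Otherwise $\varepsilon$ follows $\varepsilon'$, and $\varepsilon+(1,1)$ is a multiple of $\varepsilon'$. Then $p+(1,1)-\varepsilon'$ lies between $p+(1,1)$ and $p-\varepsilon$, hence in $X_v$, so $j\le2$. In both cases $\sigma<\frac12$. Therefore $X_v$ contains points with the four slopes
\[
0<\frac t{H-1}<\frac{t+1}H<\frac{t+1}{H-1}<\frac{t+1}{H-2}<\frac12 ,
\]
a contradiction.
\end{proof}

\subsection{Width three}

\begin{propo}\label{three}
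If $c^\circ(x)\ge4$ and $W(x)=3$, then $G\subseteq F$ and $D\subseteq\hat G$ in suitable coordinates.
\end{propo}
\begin{proof}
By Lemma \ref{deep}, some $\la a\ra$ with $a$ odd is full.

\smallskip
\emph{Suppose there is only one}, say $\la1\ra$. By \eqref{between}, Lemma \ref{deep}(2) and (F3), we have $I(u)\subseteq[-1,3]$ and $I(z)\subseteq\{1,2\}$. So \eqref{leaf} gives $I(v)\subseteq[-2,3]$ on every deep segment. Since $c^\circ(x)\ge4$, the types $[-1],\dots,[2]$ are full, and $G\subseteq F$. Using \eqref{leaf} again, $I(u)\supseteq[0,2]$ on every deep segment. By Remark \ref{prog}, applied to a line of height $3$, the types $\la0\ra$ and $\la2\ra$ are full.

If $v$ lies on a $[-3]$-line, then the segments at $v$ are not deep. There \eqref{leaf} gives $-3+\rho_{v'}=1$, so $c(x)\ge7$, which is impossible. By symmetry $[4]$ does not occur either. Hence $D\subseteq\hat G$.

\smallskip
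\emph{Suppose there are two}, say $\la\pm1\ra$. Then $c^\circ(y)\ge4$, so by Proposition \ref{four} all types lie in the square $Q=[-3,3]^2$. Call $(3,1),(3,2),(2,3),(1,3)$ the \emph{positive} ears, and their mirror images the \emph{negative} ears. Using the mirror, assume that $[2]$ is full. It suffices to show that no negative ear occurs, or that $[-2]$ is full and no positive ear occurs.

If $[-2]$ is not full, then $[3]$ is full, and $(-3,1)$, $(-3,2)$ do not occur. Also \eqref{leaf} gives $\lambda_z\ge3+\lambda_u-1\ge0$. So no negative ear occurs.

Now let $[\pm2]$ be full. The hypotheses are then invariant under the symmetries of $Q$. Suppose ears of both signs occur. If $(3,2)$ occurs, then $(2,2)$ is full by \eqref{between}. If $(1,3)$ occurs, then $\rho_u\ge2$ on the segments it crosses, by \eqref{leaf}, and $(2,2)$ is full by Remark \ref{prog}. By symmetry it follows that $(2,2)$ and $(-2,2)$ are both full. So all segments are deep. We make two observations about a lattice point $v$.

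(a) \emph{If $(3,1)\in\Sigma_v$, then $(1,3)\in X_v$.} On the segment above $v$, \eqref{leaf} gives $3+\lambda_u\in I(z)$ and $\lambda_z\ge\lambda_u+2$. If $\lambda_u=-3$, then $b-a$ and $b-2a$ both attain their maximum on $P_v$ only at $(-3,2)$. This contradicts Lemma \ref{polygon}(1), as $(1,1),(1,2)\in\Sigma_v$. So $\lambda_u=-2$ and $1\in I(z)$.

(b) \emph{If $(3,2)\in\Sigma_v$, then $(-3,1)\in X_v$.} We have $(-2,2)\in P_v\subseteq Q$, and $3b-2a$ takes each value $\ge10$ at most once on the lattice points of $Q$. So $P_v$ has no edge $-(3,2)$. Hence it has consecutive edges $-(2,1)$ and $-(1,1)$. The first ends at $(-2,2)$ or $(-3,2)$. As the second stays in $Q$, it runs from $(-2,2)$ to $(-3,1)$.

If $(3,2)$ occurs, then (b) and the mirror image of (a) show that $(-1,3)$ contains an $8$-progression. Testing $((3,2),(-1,3),(1,4))$, with $N=11$, produces a type outside $Q$. So none of $(3,\pm2),(\pm2,3)$ occurs. By (a) and symmetry, both $(3,1)$ and $(1,3)$ occur. Testing $((3,1),(-1,2),(3,0))$ shows that $(3,0)$ is full. Testing $((1,3),(3,0),(3,2))$ now produces $(4,3)$, $(-2,3)$ or $(3,2)$, a contradiction.
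\end{proof}

\subsection{Proof of the first part of Theorem \ref{main}}
By Lemmas \ref{DF} and \ref{mult}, the directions of $\Ac$ form the Farey polygon $D$. If $c^\circ(\alpha)\ge4$ for some $\alpha\in F$, then $W(\alpha)\le3$ by Proposition \ref{four}. In that case Propositions \ref{two}, \ref{three} and \ref{dodec} apply. So assume $c^\circ\le3$ throughout.

Suppose four triangles of $F$ form a path. It is then a zigzag, and we may assume that $F$ contains $x,y,(1,\pm1),(2,1),(-1,2)$. Since $c^\circ\le3$, neither $(1,2)$ nor $(2,-1)$ is full. So $(1,3)$ and $(3,-1)$ do not occur. Testing $((2,1),(-1,2),(1,2))$ along all $(2,1)$-lines then shows that $(1,2)$ is full, a contradiction.

Hence $F=G$ in suitable coordinates, or all triangles of $F$ share a vertex $x$. In the first case $D\subseteq\hat G$, and Proposition \ref{dodec} applies. In the second case all elements of $D$ have height at most $2$, and those of height $2$ are ears which are not full. Each $[a]\in D$ has $c([a])\le4$, and if equality holds, its string ends in two such ears. By Lemma \ref{mult} we get $W(x)\le2$, and Proposition \ref{two} applies. \qed

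\section{Examples and the conjecture}\label{sec4}

\subsection{All nine sequences occur}
Let $P$ be a centrally symmetric lattice polygon. Let $\Ac(P)$ consist of the lines $\gamma=m$ with $0\ne\gamma\in P\cap M$ and $m\in\ZZ$. Write $t_k$ for the number of its vertices modulo $\ZZ^2$ that lie on exactly $k$ lines. By Euler's formula on the torus, all chambers are triangles if and only if $\sum_k(k-3)t_k=0$, compare \cite{C26}.

\begin{lemma}
If all chambers of $\Ac(P)$ are triangles, then $\Ac(P)$ is crystallographic.
\end{lemma}
\begin{proof}
Take the primitive integral equations as roots. Since $P$ is convex, two adjacent roots at a vertex $u$ span a triangle without further lattice points. So they form a basis of the integral functions vanishing at $u$. Let $\Delta$ be the absolute determinant of the three roots of a chamber. It follows that each of these roots takes the value $\pm\Delta$ on the vector $q(u)(u,1)$ of the opposite vertex. Hence the vectors of any two vertices span a sublattice of index $\Delta$ in the lattice of their plane. Adjacent chambers therefore have the same $\Delta$. For a chamber at the origin the opposite wall is $\gamma=1$ for some $\gamma$, so $\Delta=1$.
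\end{proof}

In the table, $P$ is the convex hull of the listed vectors and their negatives. In each row $\sum_k(k-3)t_k=0$, which completes the proof of Theorem \ref{main}.

{\footnotesize
\[
\begin{array}{l|l|l}
\text{sequence}&P&(t_2,t_3,t_4),\text{ other }t_k\\\hline
(1,1,1)&(1,0),(1,1),(0,1)&(0,1,0)\\
(1,2,1,2)&(1,1),(-1,1)&(1,0,1)\\
(1,2,2,1,3)&(2,0),(2,1),(-1,1)&(2,2,0),\ t_5=1\\
(1,2,2,2,1,4)&(2,1),(0,2),(-2,1)&(5,2,2),\ t_6=1\\
(1,3,1,3,1,3)&(2,1),(1,2),(-1,1)&(3,2,0),\ t_6=1\\
(1,3,1,4,1,3,1,4)&(2,1),(1,2),(-1,2),(-2,1)&(8,8,3),\ t_8=1\\
(1,2,3,1,3,2,1,5)&(3,0),(3,1),(1,2),(-2,1)&(9,8,4),\ t_8=1\\
(1,2,2,2,2,2,1,6)&(4,0),(3,1),(0,2),(-3,1)&(13,10,5),\ t_6=t_8=1\\
(1,3,1,5,\dots,1,3,1,5)&E_1,\dots,E_6&(24,32,6),\ t_6=3,\ t_{12}=1
\end{array}
\]}

\subsection{The conjecture of Cuntz and M\"uhlherr}
The eighth row is the counterexample. Its lines are
\[
3x\in\ZZ,\qquad4x\in\ZZ,\qquad2y\in\ZZ,\qquad ax+y\in\ZZ\quad(-3\le a\le3).
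\]
Modulo $\ZZ^2$, the vertices with a given $x$-coordinate have the following multiplicities.
\[
\begin{array}{c|c|c|c|c|c}
0&\frac12&\pm\frac13&\pm\frac14&\pm\frac15,\pm\frac25&\pm\frac16\\[2pt]\hline
8,2&6,4&4,3,3,2&4,3,3,2&2,2&3
\end{array}
\]
This is the restriction of the affine arrangement of type $E_8$ to a flat of type $A_3+A_2+A_1$. All eight directions pass through the origin. So the non-arithmetic sequence $(1,2,2,2,2,2,1,6)$ also occurs as a parabolic subgroupoid.

\begin{remar}
We have read the hypothesis $R\subseteq\iota(\hat R)+\ZZ\alpha_0$ of the conjecture as saying that $\hat R$ is the set of directions. If one also takes the inclusion literally, so that all types are primitive, then the conjecture is true. This follows from Theorem \ref{main}, because the proof of Proposition \ref{two} shows that $(1,2,2,2,2,2,1,6)$ requires a type divisible by $4$. That reading would, however, exclude the crystallographic example with twelve directions in \cite{C14}: there $(3,1)$ and the full type $(1,-1)$ force $(2,0)$ to occur, by Lemma \ref{polygon}(2).
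\end{remar}

\end{document}
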